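\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\YY}{\mathbb Y}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sC}{{\sf C}}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

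\title[Stability for Two-Phase Flows with Phase Transitions]
{On the Stability of Equilibria of Two-Phase Flows with Phase Transitions and Variable Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Shimizu, Simonett and Wilke proved that an equilibrium of an incompressible two-phase flow with phase transitions and temperature-dependent surface tension is normally stable if its interface is one sphere, and normally hyperbolic with $m-1$ unstable eigenvalues if it consists of $m\ge2$ spheres. We give a short proof of this theorem. All spectral assertions are derived from one pair of Green's identities and a comparison of dimensions, with no reduction to the interface. We also give a short passage from linear to nonlinear stability.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^n$, $n\ge2$, with $C^3$-boundary, filled by two phases with constant positive densities $\rho_1\ne\rho_2$. The phases occupy open sets $\Omega_1(t)$ and $\Omega_2(t)$, and the interface $\Gamma(t)=\pd\Omega_1(t)$ stays away from $\pd\Omega$. We write $\nu$ for the outer normal of $\Omega_1(t)$ or of $\Omega$, $P_\Gamma=I-\nu\otimes\nu$ for the tangential projection, $H_\Gamma=-\dv_\Gamma\nu$ for the curvature, and $\lj v\rj=v_2-v_1$ for jumps. The unknowns are the interface, the velocity $u$, the pressure $\pi$, the temperature $\theta$, and the phase flux $j$.

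The material is described by free energies $\psi_i$, viscosities $\mu_i$, conductivities $d_i$ and $d_\Gamma$, the surface tension $\sigma$, and the coefficient $\gamma$ of kinetic undercooling. These are functions of $\theta\in(0,\theta_c)$, and the index of the phase is usually omitted. The heat capacities and the latent heat are
$$\kappa=-\theta\psi'',\qquad \kappa_\Gamma=-\theta\sigma'',\qquad l=\theta\lj\psi'\rj .$$
Put $D(u)=(\nabla u+[\nabla u]^{\sf T})/2$, $T=2\mu D(u)-\pi I$, and $u_\Gamma=P_\Gamma u+V\nu$, where $V$ is the normal velocity of $\Gamma(t)$. The model of Pr\"uss, Shimizu, Simonett and Wilke \cite{PSSW} consists of the following equations.

\medskip\noindent
In $\Omega\setminus\Gamma(t)$:
\begin{equation}\label{bulk}
\begin{aligned}
&\rho(\pd_tu+u\cdot\nabla u)=\dv T,\qquad \dv u=0,\\
&\rho\kappa(\pd_t\theta+u\cdot\nabla\theta)=\dv(d\nabla\theta)+2\mu|D(u)|^2 .
\end{aligned}
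\end{equation}
On $\Gamma(t)$, with $D/Dt$ the derivative along $u_\Gamma$:
\begin{equation}\label{interface}
\begin{aligned}
&\lj u\rj=\lj1/\rho\rj j\nu,\qquad \lj\theta\rj=0,\qquad V=u\cdot\nu-j/\rho,\\
&\lj1/\rho\rj j^2\nu-\lj T\nu\rj=\sigma H_\Gamma\nu+\sigma'\nabla_\Gamma\theta,\\
&\kappa_\Gamma\frac{D\theta}{Dt}-\dv_\Gamma(d_\Gamma\nabla_\Gamma\theta)
=\lj d\pd_\nu\theta\rj+lj+\gamma j^2+\theta\sigma'\dv_\Gamma u_\Gamma,\\
&\lj\psi\rj+\lj1/(2\rho^2)\rj j^2-\lj T\nu\cdot\nu/\rho\rj=-\gamma j .
\end{aligned}
\end{equation}
On $\pd\Omega$ one requires $u=0$ and $\pd_\nu\theta=0$. We keep the hypotheses of \cite{PSSW}, namely $p>n+2$ and the following.

\medskip\noindent
{\bf a) Regularity.}\quad $\mu_i,d_i,d_\Gamma,\gamma\in C^2(0,\theta_c)$ and $\psi_i,\sigma\in C^3(0,\theta_c)$.

\smallskip\noindent
{\bf b) Positivity.}\quad $\kappa_i,\kappa_\Gamma,\mu_i,d_i,d_\Gamma,\sigma>0$ and $\gamma\ge0$ in $(0,\theta_c)$.

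\medskip

At an equilibrium the interface is a union of $m$ spheres of equal radius. The central result of \cite{PSSW} is Theorem~4.4 of that paper, on the linearization $L$ at such an equilibrium. It says that $-L$ generates a compact analytic semigroup with maximal regularity, that $0$ is a semi-simple eigenvalue whose eigenspace is tangent to the manifold of equilibria, and that the remaining spectrum of $-L$ in the closed right half-plane consists of $m-1$ positive eigenvalues. The theorems of \cite{PSSW} on nonlinear stability and on convergence are based on it.

The proof in \cite{PSSW} follows the method of \cite{PSW,PSZ13}; see \cite{PS} for a systematic account of this family of problems. For $\lambda>0$ the eigenvalue problem is reduced to an equation on the interface. This takes a Dirichlet-to-Neumann operator for the heat equation, a $3\times3$ matrix of boundary operators for the Stokes system with estimates in $\lambda$, two Schur complements, and a Fredholm argument. The eigenvalues of the reduced operator are then followed from $\lambda=0$ to $\lambda=\infty$.

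We use none of these constructions. Instead, we work with two Hermitian forms. The first, $\sE$, decreases along the semigroup. The second, $\sS$, is obtained from $\sE$ by changing the sign of the kinetic energy, and $L$ is symmetric with respect to it. The form $\sE$ provides injections in both directions between the unstable space and $\C^{m-1}$, the space of volume exchanges among the balls. Together with $\sS$ it shows that the eigenvalues in question are real and semi-simple. The cases $\gamma=0$ and $l=0$ need no separate treatment.

Counting unstable modes by the index of a decreasing quadratic form is a classical idea. It underlies the Kelvin--Tait--Chetaev theorem and the inertia theorems for matrices \cite{OS,CS}. For results of this kind in fluid mechanics see Kopachevskii \cite{Kop} on capillary viscous fluids, Shkalikov \cite{Shk} on dissipative operators in Pontryagin spaces, and Cheng, Lin and Wang \cite{CLW1,CLW2} on damped second order equations and viscous stars. We do not invoke these results. The form $\sE$ occurs in \cite[Section~2]{PSSW}, and Step~3 of \cite[Section~4]{PSSW} contains our Green's identities for an eigenvector tested against itself, where they serve to exclude non-real unstable eigenvalues. Our observation is that the same identities for arbitrary pairs of vectors yield all of the spectral assertions.

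Section~2 collects elementary facts about spheres. Section~3 constructs the semigroup by the route indicated in \cite{PSSW}, from the maximal regularity of an isothermal Stokes problem. The new proof is in Section~4, and the result is Theorem~\ref{main}. No result of \cite{PSSW} is used up to that point. In Section~5 we deduce the nonlinear stability theorem \cite[Theorem~5.1]{PSSW}. There we quote the local well-posedness theory of the nonlinear problem, which we do not reprove.

\section{Equilibria and the Second Variation}

\noindent{\bf (a)}\, We fix a non-degenerate equilibrium $e_*$. Thus $u=0$, $\theta=\theta_*\in(0,\theta_c)$ is constant, and $\Omega_1$ is a union of $m$ balls of radius $R_*$ whose closures are disjoint and contained in $\Omega$. We denote the interface by $\Sigma=\Sigma_1\cup\dots\cup\Sigma_m$. Note that $\Omega_2$ is connected. From now on all coefficients are evaluated at $\theta_*$, so they are constant in each phase. Put
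$$H_*=-\frac{n-1}{R_*},\qquad \cA=-\Delta_\Sigma-\frac{n-1}{R_*^2}.$$
Nearby states are described by $z=(u,\vartheta,\vartheta_\Sigma,h)$. Here $\vartheta=(\theta-\theta_*)/\theta_*$, $\vartheta_\Sigma$ is its trace, and $h$ is the height of the interface over $\Sigma$. In Sections 2--4 functions are complex-valued, and $(\cdot|\cdot)_\Omega$, $(\cdot|\cdot)_\Sigma$ are the $L_2$-products or the dualities extending them.

By expansion in spherical harmonics, $(\cA h|h)_\Sigma\ge0$ if $h$ has mean zero on every $\Sigma_k$. Moreover, $\cA h=0$ if and only if $h=a_k\cdot\nu$ on $\Sigma_k$ with constant vectors $a_k$.

\medskip\noindent{\bf (b)}\, The manifold $\cE$ of equilibria is parameterized near $e_*$ by a constant $\vartheta=c$, a common change $r$ of the radii, and shifts $a_k$ of the centers. The corresponding height on $\Sigma_k$ is
$$h=a_k\cdot\nu-R_*+\big((R_*+r)^2-|a_k|^2+(a_k\cdot\nu)^2\big)^{1/2},$$
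with linear part $r+a_k\cdot\nu$. Since $\cA1$ is a nonzero constant, the complexified tangent space of $\cE$ at $e_*$ is
\begin{equation}\label{tangent}
\cN=\{(0,c,c,h):\ c\in\C,\ \cA h\text{ is constant on }\Sigma\},\qquad \dim\cN=mn+2 .
\end{equation}

\medskip\noindent{\bf (c)}\, We introduce the Hermitian forms
\begin{align*}
\sK(z,\tilde z)&=(\rho u|\tilde u)_\Omega,\\
\sQ(z,\tilde z)&=\theta_*(\rho\kappa\vartheta|\tilde\vartheta)_\Omega
+\theta_*\kappa_\Gamma(\vartheta_\Sigma|\tilde\vartheta_\Sigma)_\Sigma+\sigma(h|\cA\tilde h)_\Sigma,
\end{align*}
and
$$\sE=\sQ+\sK,\qquad \sS=\sQ-\sK .$$
We abbreviate $\sE(z)=\sE(z,z)$, and likewise for other forms. Physically, $\sE$ is the second variation, at fixed mass, of total energy minus $\theta_*$ times total entropy. Finally, let
$$\cW=\Big\{(0,0,0,h):\ h\text{ is constant on each }\Sigma_k,\ \int_\Sigma h=0\Big\},\qquad\dim\cW=m-1 .$$

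\medskip\noindent{\bf (d)}\, The following consequences of (a) and (b) will be used.
\begin{itemize}
\item[(E1)] If $\int_{\Sigma_k}h=0$ for all $k$, then $\sE(z)\ge0$.
\item[(E2)] $\sE$ is negative definite on $\cW$.
\item[(E3)] If $z\in\cN$ and $\int_\Sigma h=0$, then $\cA h=0$. In particular, $\sE(z)\ge0$.
\end{itemize}

\section{The Linearization and its Semigroup}

\subsection{Full Linearization}
For a field $u$ with $P_\Sigma\lj u\rj=0$ we set
\begin{gather*}
V(u)=\lj\rho u\cdot\nu\rj/\lj\rho\rj,\qquad j(u)=\lj u\cdot\nu\rj/\lj1/\rho\rj,\\
u_\Sigma=P_\Sigma u+V(u)\nu,\qquad Bu=l\,j(u)+\theta_*\sigma'\dv_\Sigma u_\Sigma .
\end{gather*}
The two traces of $u$ on $\Sigma$ are then
\begin{equation}\label{traces}
u_i=u_\Sigma+j(u)\nu/\rho_i,\qquad i=1,2 .
\end{equation}
The linearization of \eqref{bulk}, \eqref{interface} at $e_*$ is $\dot z+Lz=0$, where
\begin{equation}\label{L}
-Lz=\Big(\frac{\dv T}{\rho},\ \frac{d\Delta\vartheta}{\rho\kappa},\
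\frac{d_\Gamma\Delta_\Sigma\vartheta_\Sigma+\lj d\pd_\nu\vartheta\rj+Bu/\theta_*}{\kappa_\Gamma},\ V(u)\Big),
\end{equation}
together with the constraints
\begin{equation}\label{constraints}
\begin{gathered}
\dv u=0\ \text{ in }\Omega\setminus\Sigma,\qquad u=0,\ \ \pd_\nu\vartheta=0\ \text{ on }\pd\Omega,\\
P_\Sigma\lj u\rj=0,\quad\vartheta_1=\vartheta_2=\vartheta_\Sigma\ \text{ on }\Sigma,
\end{gathered}
\end{equation}
and the stress conditions\footnote{In \cite[Section~4]{PSSW} the value of $H_*$ is printed without the minus sign. The convention $H_\Gamma=-\dv_\Gamma\nu$ and the computations of that section require the sign used here.}
\begin{equation}\label{stress}
\begin{aligned}
\lj T\nu\rj&=\sigma(\cA h)\nu-\theta_*\sigma'(H_*\vartheta_\Sigma\nu+\nabla_\Sigma\vartheta_\Sigma),\\
\lj T\nu\cdot\nu/\rho\rj&=l\vartheta_\Sigma+\gamma j(u).
\end{aligned}
\end{equation}
The base space is
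$$X_0=L_{p,\sigma}(\Omega)\times L_p(\Omega)\times W^{-1/p}_p(\Sigma)\times W^{2-1/p}_p(\Sigma),$$
where $L_{p,\sigma}(\Omega)$ consists of the $u\in L_p(\Omega)^n$ with $(u|\nabla\phi)_\Omega=0$ for all $\phi\in H^1_{p'}(\Omega)$ vanishing on $\Sigma$. The domain $X_1$ of $L$ is the space of all
$$z\in H^2_p(\Omega\setminus\Sigma)^{n+1}\times W^{2-1/p}_p(\Sigma)\times W^{3-1/p}_p(\Sigma)$$
which satisfy \eqref{constraints} and the tangential part of the first equation in \eqref{stress}. The norms are denoted by $|\cdot|_0$ and $|\cdot|_1$.

The remaining two conditions in \eqref{stress} prescribe $\lj\pi\rj$ and $\lj\pi/\rho\rj$. As $\rho_1\ne\rho_2$, they determine both traces of $\pi$ in $W^{1-1/p}_p(\Sigma)$. The pressure in \eqref{L} is the unique $\pi\in H^1_p(\Omega\setminus\Sigma)$ with these traces and with $\rho^{-1}\dv T\in L_{p,\sigma}(\Omega)$. This is a weak Poisson problem in each phase, with Dirichlet data on $\Sigma$ and Neumann data on $\pd\Omega$. Hence $L:X_1\to X_0$ is bounded. Note that $\cN,\cW\subset X_1$, and that $\sK$ and $\sQ$ are bounded on $X_0\times X_1$ because $p\ge2$.

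\subsection{Principal Linearization}
Let $J=[0,a]$, and for $s\in\{1-1/p,2-1/p\}$ put
$$\YY_s=W^{s/2}_p(J;L_p(\Sigma))\cap L_p(J;W^s_p(\Sigma)).$$
We recall some standard parabolic theory; see \cite{DPG,DHP,PS}. One has
\begin{equation}\label{mixed}
H^1_p(J;W^{s-2}_p(\Sigma))\cap L_p(J;W^s_p(\Sigma))\hookrightarrow\YY_s .
\end{equation}
A function in $\XX=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma))$ has traces in $\YY_{2-1/p}$, and its gradient has traces in $\YY_{1-1/p}$. The heat equation with source in $L_p$, compatible Dirichlet data in $\YY_{2-1/p}$ on $\Sigma$, zero Neumann data on $\pd\Omega$ and zero initial value is uniquely solvable in $\XX$. The operators $-\Delta_\Sigma$ and $\Lambda=(1-\Delta_\Sigma)^{1/2}$ have maximal $L_p$-regularity on $J$ in $W^r_p(\Sigma)$ for $r\notin\mathbb Z$.

We also need the following special case of \cite[Theorem~3.1]{PSW}. It is valid for general interfaces and carries no information on stability.

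\begin{thm}[Pr\"uss, Shimizu, Wilke]\label{stokes}
Let $f_u\in L_p(J\times\Omega)^n$, $(g,g_1)\in\YY_{1-1/p}^{n+1}$ and $g_2\in\YY_{2-1/p}$, with $P_\Sigma g(0)=0$. Then the problem
\begin{gather*}
\rho\pd_tu-\dv T=\rho f_u,\quad\dv u=0\ \text{ in }\Omega\setminus\Sigma,\qquad u=0\ \text{ on }\pd\Omega,\\
P_\Sigma\lj u\rj=0,\qquad-\lj T\nu\rj-\sigma(\Delta_\Sigma h)\nu=g\ \text{ on }\Sigma,\\
-\lj T\nu\cdot\nu/\rho\rj=g_1,\qquad\pd_th-V(u)=g_2\ \text{ on }\Sigma,
\end{gather*}
with $u(0)=0$ and $h(0)=0$ has exactly one solution such that $u\in\XX^n$, $\pi\in L_p(J;H^1_p(\Omega\setminus\Sigma))$, $\pi_i|_\Sigma\in\YY_{1-1/p}$, $h\in L_p(J;W^{3-1/p}_p(\Sigma))$ and $\pd_th\in\YY_{2-1/p}$.
\end{thm}

\subsection{The Semigroup}
The remaining terms are handled by a routine perturbation argument, which we include for completeness.

\begin{prop}\label{gen}
The operator $-L$ generates a compact analytic $C_0$-semigroup in $X_0$ with maximal $L_p$-regularity on bounded intervals. Its spectrum consists of isolated eigenvalues of finite algebraic multiplicity.
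\end{prop}

\begin{proof}
Define $L_0:X_1\to X_0$ like $L$, but omit the terms $\lj d\pd_\nu\vartheta\rj$, $Bu$ and $\gamma j(u)$, and replace $\cA$ by $-\Delta_\Sigma$. Let
$$\EE_0=\{z\in H^1_p(J;X_0)\cap L_p(J;X_1):z(0)=0\}.$$
For $f=(f_u,f_\theta,f_\Sigma,f_h)\in L_p(J;X_0)$ the system $\dot z+L_0z=f$ is triangular. We solve the surface heat equation for $\vartheta_\Sigma$, then the Dirichlet problem for $\vartheta$, and then $\pd_th_1+\Lambda h_1=f_h$, all with zero initial values. By \eqref{mixed}, Theorem~\ref{stokes} applies to
$$g=\sigma(\Delta_\Sigma h_1)\nu+\theta_*\sigma'(H_*\vartheta_\Sigma\nu+\nabla_\Sigma\vartheta_\Sigma),\qquad
g_1=-l\vartheta_\Sigma,\qquad g_2=\Lambda h_1,$$
and provides $u$ and $h-h_1$. This gives a solution in $\EE_0$. For a solution in $\EE_0$ with $f=0$, first $\vartheta_\Sigma$ and $\vartheta$ vanish. Then $(u,\pi,h)$ has the regularity required in Theorem~\ref{stokes}, by \eqref{mixed} and the trace results, and vanishes as well.

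Thus $\pd_t+L_0:\EE_0\to L_p(J;X_0)$ is an isomorphism. Extending $f$ by zero shows that its inverse is bounded uniformly in $a\le1$. By the trace theorem and interpolation,
\begin{align*}
|(L-L_0)z|_0&\le C\big(|u|_{H^1_p(\Omega\setminus\Sigma)}+|\vartheta|_{W^{3/2}_p(\Omega\setminus\Sigma)}+|h|_{W^{1-1/p}_p(\Sigma)}\big)\\
&\le\eps|z|_1+C_\eps|z|_0 .
\end{align*}
Also $|z|_{L_p(J;X_0)}\le a|\dot z|_{L_p(J;X_0)}$ on $\EE_0$. By a Neumann series, $\pd_t+L$ is an isomorphism for small $a$.

Applying this to $z(t)=tx$ gives $|x|_1\le C(|x|_0+|Lx|_0)$, so $L$ is closed. To see that $X_1$ is dense, take $x\in X_0$ and let $z_k\in\EE_0$ solve $\dot z_k+Lz_k=k\chi_{(0,1/k)}x$. By H\"older's inequality, $y_k=\int_0^{1/k}z_k\,dt$ is bounded in the reflexive space $X_1$ and tends to $0$ in $X_0$. So the vectors $z_k(1/k)=x-Ly_k$, which lie in the closure of $X_1$, converge weakly to $x$.

If a closed, densely defined operator has maximal $L_p$-regularity on one bounded interval, then it has it on all of them, and its negative generates an analytic $C_0$-semigroup \cite{Dore}. The other assertions follow since $X_1\hookrightarrow X_0$ is compact.
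\end{proof}

\section{Linear Stability of Equilibria}

\noindent{\bf 1.}\, {\em Green's identities.} For $z,\tilde z\in X_1$ put
\begin{align*}
\sD_1(z,\tilde z)&=2(\mu D(u)|D(\tilde u))_\Omega+\gamma(j(u)|j(\tilde u))_\Sigma,\\
\sD_2(z,\tilde z)&=\theta_*(d\nabla\vartheta|\nabla\tilde\vartheta)_\Omega
+\theta_*d_\Gamma(\nabla_\Sigma\vartheta_\Sigma|\nabla_\Sigma\tilde\vartheta_\Sigma)_\Sigma,\\
\sC(z,\tilde z)&=\sigma(\cA h|V(\tilde u))_\Sigma+(\vartheta_\Sigma|B\tilde u)_\Sigma .
\end{align*}
Integration by parts in the phases and \eqref{traces} give
$$-(\dv T|\tilde u)_\Omega=2(\mu D(u)|D(\tilde u))_\Omega+(\lj T\nu\rj|\tilde u_\Sigma)_\Sigma+(\lj T\nu\cdot\nu/\rho\rj|j(\tilde u))_\Sigma .$$
We insert \eqref{stress} and use the surface divergence theorem,
$$(H_*\vartheta_\Sigma\nu+\nabla_\Sigma\vartheta_\Sigma|\tilde u_\Sigma)_\Sigma=-(\vartheta_\Sigma|\dv_\Sigma\tilde u_\Sigma)_\Sigma .$$
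The result is
\begin{equation}\label{G1}
\sK(Lz,\tilde z)=\sD_1(z,\tilde z)+\sC(z,\tilde z).
\end{equation}
In $\sQ(Lz,\tilde z)$ we use
$-(d\Delta\vartheta|\tilde\vartheta)_\Omega=(d\nabla\vartheta|\nabla\tilde\vartheta)_\Omega+(\lj d\pd_\nu\vartheta\rj|\tilde\vartheta_\Sigma)_\Sigma$.
The jump term cancels against the one in the third component of \eqref{L}, so that
\begin{equation}\label{G2}
\begin{aligned}
\sQ(Lz,\tilde z)&=\sD_2(z,\tilde z)-(Bu|\tilde\vartheta_\Sigma)_\Sigma-\sigma(V(u)|\cA\tilde h)_\Sigma\\
&=\sD_2(z,\tilde z)-\overline{\sC(\tilde z,z)} .
\end{aligned}
\end{equation}
Let $\sD=\sD_1+\sD_2$. The sum and the difference of \eqref{G1} and \eqref{G2} yield
\begin{equation}\label{key}
\re\sE(Lz,z)=\sD(z)\ge0,\qquad\quad \sS(Lz,\tilde z)=\overline{\sS(L\tilde z,z)} .
\end{equation}
For $z\in X_1$ the orbit $z(t)=e^{-tL}z$ is continuous in $X_1$ for $t\ge0$ and smooth for $t>0$. Therefore
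\begin{equation}\label{decay}
\frac{d}{dt}\sE(z(t))=-2\sD(z(t)),\qquad t>0,
\end{equation}
and $\sE(z(t))$ is nonincreasing on $[0,\infty)$. Finally, $\int_\Sigma u_i\cdot\nu=0$ for $i=1,2$ by \eqref{constraints}, hence $\int_\Sigma V(u)=0$. So the range $R(L)$ satisfies
\begin{equation}\label{mass}
\int_\Sigma h=0\quad\text{ for all }(u,\vartheta,\vartheta_\Sigma,h)\in R(L).
\end{equation}

\medskip\noindent{\bf 2.}\, {\em States without dissipation.} Let $z\in X_1$ and $\sD(z)=0$. Then $\vartheta$ and $\vartheta_\Sigma$ equal one constant $c$, and $u$ is a rigid motion in each component of $\Omega\setminus\Sigma$. It vanishes in $\Omega_2$, since it vanishes on $\pd\Omega$. In the ball with center $x_k$ write $u=b+A(x-x_k)$ with $A^{\sf T}=-A$. The condition $P_\Sigma\lj u\rj=0$ says that
$$b-(b\cdot\nu)\nu+R_*A\nu=0\quad\text{ for all unit vectors }\nu .$$
The part which is odd in $\nu$ gives $A=0$, and the even part gives $b=0$, as $n\ge2$. In view of \eqref{L},
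\begin{equation}\label{rest}
\sD(z)=0\quad\Longrightarrow\quad z=(0,c,c,h),\quad Lz=(\nabla\pi/\rho,0,0,0).
\end{equation}

\medskip\noindent{\bf 3.}\, {\em The imaginary axis.} Suppose $Lz=\lambda z$ with $\re\lambda=0$. Then $\sD(z)=0$ by \eqref{key}. By \eqref{rest}, the first component of $\lambda z$ and the last three components of $Lz$ vanish, so $Lz=0$. Hence there is no nonzero imaginary eigenvalue, and $N(L)$ consists of the states $(0,c,c,h)$ with $\nabla\pi=0$.

For $z=(0,c,c,h)$ the conditions \eqref{stress} give
$$\pi_i=-\sigma\rho_i\,\cA h/\lj\rho\rj+c_i\quad\text{ on }\Sigma,\qquad i=1,2,$$
with constants $c_i$, and $\pi$ is the harmonic extension of these values with $\pd_\nu\pi=0$ on $\pd\Omega$. Since $\Omega_2$ is connected, $\nabla\pi=0$ holds if and only if $\cA h$ is constant on $\Sigma$. Thus $N(L)=\cN$.

\medskip\noindent{\bf 4.}\, {\em The eigenvalue $0$ is semi-simple.} Suppose $Lz=w=(0,c,c,g)\in\cN$. Then $\cA g=0$ by \eqref{mass} and (E3). The symmetry in \eqref{key} gives
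$$\theta_*|c|^2\big((\rho\kappa|1)_\Omega+\kappa_\Gamma|\Sigma|\big)=\sS(w,w)=\sS(Lz,w)=\overline{\sS(Lw,z)}=0,$$
so $c=0$. Consequently $\sD(z)=\re\sE(w,z)=\sigma\re(\cA g|h)_\Sigma=0$. By \eqref{rest} we get $u=0$, and so $g=-V(u)=0$. This proves $N(L^2)=N(L)$.

\medskip\noindent{\bf 5.}\, {\em The unstable space.} By Proposition~\ref{gen} and Steps 3 and 4 there is a spectral decomposition
$$X_0=\cN\oplus X^s\oplus X^u,\qquad X^s\oplus X^u=R(L),$$
with projections $P^c,P^s,P^u$. Here $X^u\subset X_1$ is the finite-dimensional sum of the generalized eigenspaces of $-L$ for $\re\lambda>0$, and for some $\omega>0$
\begin{equation}\label{stable}
|e^{-tL}P^sz|_1\le Ce^{-\omega t}|z|_0,\qquad t\ge1 .
\end{equation}
For $z\in X^u$ the orbit $z(t)$ is defined for all real $t$ and tends to $0$ as $t\to-\infty$. Integrating \eqref{decay}, we find
$$\sE(z)=-2\int_{-\infty}^0\sD(z(t))\,dt\le0 .$$
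In case of equality, \eqref{rest} shows that for $t\le0$ the first component of $z(t)$ and the last three components of $\dot z(t)$ vanish. The orbit is then constant, so $z=0$. Hence {\em $\sE$ is negative definite on $X^u$}.

It follows that $-\sS=2\sK-\sE$ is a scalar product on $X^u$. By \eqref{key}, the restriction of $L$ to $X^u$ is self-adjoint for this product. Its eigenvalues are therefore real and semi-simple.

\medskip\noindent{\bf 6.}\, {\em The dimension of $X^u$.} By \eqref{mass}, the linear map
$$z\mapsto\Big(\int_{\Sigma_1}h,\dots,\int_{\Sigma_m}h\Big)$$
sends $X^u$ into the hyperplane $\{\xi\in\C^m:\sum_k\xi_k=0\}$. On its kernel $\sE\ge0$ by (E1), so it is injective on $X^u$ by Step 5. Thus $\dim X^u\le m-1$.

Conversely, let $z\in\cW$ and $P^uz=0$. By \eqref{stable}, $e^{-tL}z\to P^cz$ in $X_1$ as $t\to\infty$. Since $z-P^cz\in R(L)$, the last component of $P^cz$ has mean zero. Now \eqref{decay} and (E3) give
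$$\sE(z)\ge\sE(P^cz)\ge0,$$
and $z=0$ by (E2). So $P^u:\cW\to X^u$ is injective, and $\dim X^u\ge m-1$.

\medskip\noindent{\bf 7.}\, In the terminology of \cite{PSZ09}, $e_*$ is {\em normally stable} if $N(L)$ is the tangent space of $\cE$, the eigenvalue $0$ is semi-simple, and the rest of the spectrum of $-L$ lies in the open left half-plane. It is {\em normally hyperbolic} if the first two conditions hold, while the rest of the spectrum avoids the imaginary axis and meets the right half-plane. Proposition~\ref{gen} and Steps 3--6 establish the following result.

\begin{thm}\label{main}
Assume {\rm\bf a), b)}, $\rho_1\ne\rho_2$ and $p>n+2$. Let $L$ be the linearization at a non-degenerate equilibrium $e_*$ whose interface $\Sigma$ has $m$ components. Then $-L$ is the generator of a compact analytic $C_0$-semigroup in $X_0$ with maximal $L_p$-regularity, and every point of its spectrum is an eigenvalue of finite algebraic multiplicity. Furthermore:
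\begin{itemize}
\item[(i)] $\Sigma$ is connected if and only if $0$ is the only eigenvalue of $-L$ with $\re\lambda\ge0$.
\item[(ii)] The eigenvalues $\lambda\ne0$ of $-L$ with $\re\lambda\ge0$ are positive and semi-simple. Counted with multiplicity, there are exactly $m-1$ of them.
\item[(iii)] $0$ is a semi-simple eigenvalue of $L$.
\item[(iv)] $N(L)$ is the complexified tangent space of $\cE$ at $e_*$, of dimension $mn+2$.
\end{itemize}
In particular, $e_*$ is normally stable exactly when $m=1$, and normally hyperbolic exactly when $m\ge2$.
\end{thm}

This is \cite[Theorem~4.4]{PSSW}, with the semi-simplicity in (ii) as a small addition.

\section{Nonlinear Stability of Equilibria}

In \cite{PSSW} nonlinear stability is obtained by adapting the generalized principle of linearized stability \cite{PSZ09,PSW}, after a parameterization of the state manifold over its tangent space. We iterate one estimate on a fixed time interval instead. This is a variant of the classical cone argument for maps; compare \cite[Section~5.1]{Henry}.

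\medskip\noindent{\bf 1.}\, {\em The local theory.} All functions are now real. After the Hanzawa transform over $\Sigma$, the equilibrium $e_*$ becomes $z=0$. Near this point the state manifold $\cSM$ is the set of all $z$ in
$$X_\gamma=W^{2-2/p}_p(\Omega\setminus\Sigma)^{n+1}\times W^{2-3/p}_p(\Sigma)\times W^{3-2/p}_p(\Sigma)$$
which satisfy the nonlinear versions of the conditions defining $X_1$. Its topology is given by the norm $|\cdot|$ of $X_\gamma$.

On an interval $[0,\tau]$ the transformed problem has the form $\LL Z=F(Z)$. Here $Z=(z,\pi)$, with $\pi$ measured from its value at $e_*$, and $\LL:\EE\to\FF$ is the operator of the linear system of Section~3, including the divergence and interface conditions. It acts between Banach spaces of solutions and of data, and $\sup_t|z(t)|\le C_\tau|Z|_\EE$. The elements of its kernel are orbits of $e^{-tL}$. We quote the following facts, for each fixed $\tau$, from the well-posedness theory in \cite[Section~3 and Step~1 of Sections 4 and 5]{PSSW}; see also \cite{PSW,PS}. They hold for every $m$.
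\begin{itemize}
\item[(W1)] $\LL Z=f$ is solvable for all compatible data and initial values, and $|Z|_\EE\le C_\tau(|\LL Z|_\FF+|z(0)|)$.
\item[(W2)] Let $Z_e$ be the stationary solution given by $e\in\cE$. Then $|F(Z)-F(Z_e)|_\FF=o(|Z-Z_e|_\EE)$ as $Z\to0$ and $e\to0$.
\item[(W3)] For small $z_0\in\cSM$ there is a unique solution on $[0,\tau]$ with $z(0)=z_0$. It stays in $\cSM$, and $|Z|_\EE\to0$ as $z_0\to0$.
\end{itemize}
Property (W2) is the part that we need of the statement $F\in C^1$, $F'(0)=0$. Observe that $\LL$ is onto. Indeed, extend given data to $[-1,\tau]$ so that they vanish near $t=-1$, solve with zero initial value, and restrict to $[0,\tau]$.

\medskip\noindent{\bf 2.}\, {\em One time step.} By the Hahn--Banach theorem, we extend the finite-rank operators $P^c$ and $P^u$ from $X_\gamma\cap X_0$ to $X_\gamma$, keeping their ranges. By Theorem~\ref{main}(iv), $P^c|_\cE$ has a local $C^1$-inverse $\phi$, with $\phi(0)=0$ and $\phi'(0)=I$. For small $z$ put
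$$y(z)=z-\phi(P^cz).$$
Then $P^cy(z)=0$ and $|y(z)|\le C|z|$, and $y(z)=0$ if and only if $z\in\cE$.

Given $\eps>0$, we claim that there are $\tau,\delta,M>0$ with the following property. If $z_0\in\cSM$ and $|z_0|\le\delta$, then $y_0=y(z_0)$, $y_1=y(z(\tau))$ and $U=e^{-\tau L}P^u$ satisfy
\begin{equation}\label{step}
\begin{gathered}
\sup_{0\le t\le\tau}|z(t)-z_0|\le M|y_0|,\\
|y_1-Uy_0|\le\eps|y_0|,\qquad|Uy_0|\ge\eps^{-1}|P^uy_0| .
\end{gathered}
\end{equation}
To prove this, fix $\tau\ge1$ so large that $e^{-\tau L}$ expands $X^u$ by at least $1/\eps$ and, by \eqref{stable}, $|e^{-\tau L}P^sw|\le\eps|w|/2$ on $X_\gamma\cap X_0$. The first choice gives the last inequality.

Let $e=\phi(P^cz_0)$ and $Y=Z-Z_e$, so that $Y$ has the initial value $y_0$. By (W2) and (W3), $|\LL Y|_\FF=o(|Y|_\EE)$ as $z_0\to0$. Hence (W1) yields $|Y|_\EE\le 2C_\tau|y_0|$ for small $\delta$, which gives the first inequality.

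By the open mapping theorem, $Y$ differs from an element of the kernel of $\LL$ by $o(|y_0|)$. So for some $w\in X_\gamma\cap X_0$
$$z(t)-e=e^{-tL}w+o(|y_0|)\quad\text{ uniformly on }[0,\tau].$$
At $t=0$ this reads $w=y_0+o(|y_0|)$, whence $P^cw=o(|y_0|)$. At $t=\tau$ we obtain $P^c(z(\tau)-e)=o(|y_0|)$, and so $\phi(P^cz(\tau))=e+o(|y_0|)$. Therefore
$$y_1=Uy_0+e^{-\tau L}P^sw+o(|y_0|),$$
and the second inequality follows for small $\delta$.

\medskip\noindent{\bf 3.}\, {\em Iteration.} If $m=1$, put $\alpha=1/2$. If $m\ge2$, fix $\zeta\in\cW\setminus\{0\}$. Then $P^u\zeta\ne0$ by Step 6 of Section~4, and we choose $\alpha\in(0,1/2]$ with $\alpha|\zeta-P^c\zeta|<|P^u\zeta|$. Now take $\eps$ so small that $\alpha/\eps-\eps\ge2$ and $\eps|I-P^u|\le1/4$.

Write $y_k=y(z(k\tau))$. As long as $|z(k\tau)|\le\delta$, the estimates \eqref{step} imply $|(I-P^u)y_{k+1}|\le|y_k|/4$ and
\begin{align}
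|P^uy_k|\ge\alpha|y_k|\quad&\Longrightarrow\quad|y_{k+1}|\ge2|y_k|,\label{A}\\
|y_{k+1}|\ge|y_k|/2\quad&\Longrightarrow\quad|P^uy_{k+1}|\ge\alpha|y_{k+1}| .\label{B}
\end{align}
If some $y_k\ne0$ satisfies the hypothesis of \eqref{A}, these implications apply alternately. The norm of $y_k$ then at least doubles at each step, until the solution leaves the ball $|z|\le\delta$.

By \eqref{B}, a solution which stays in this ball therefore has $|y_{k+1}|\le|y_k|/2$ for all $k$. It is global by (W3). By the first inequality in \eqref{step} it converges exponentially, and its limit satisfies $y(z_\infty)=0$, that is, $z_\infty\in\cE$.

If $m=1$, then $P^u=0$, and \eqref{step} gives $|y_{k+1}|\le|y_k|/2$ directly. For $|z_0|+2M|y_0|\le\delta$ we obtain by induction $|z(t)|\le|z_0|+2M|y_0|$ for all $t\ge0$. So $e_*$ is stable.

If $m\ge2$, take $z_0=s\zeta$ with small $s>0$. This state is a fluid at rest at temperature $\theta_*$, with balls of slightly different radii, and it belongs to $\cSM$. Since $y_0=s(\zeta-P^c\zeta)+o(s)$, the vector $y_0$ is nonzero and satisfies the hypothesis of \eqref{A}. The solution leaves the ball however small $s$ is, so $e_*$ is unstable.

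Equilibria near $e_*$ have the same number of spheres as $e_*$. We have thus recovered \cite[Theorem~5.1]{PSSW}.

\begin{thm}\label{nonlinear}
Under the assumptions of Theorem~\ref{main}, the following holds for \eqref{bulk}, \eqref{interface} in the topology of $\cSM$.
\begin{itemize}
\item[(i)] The equilibrium $e_*$ is stable exactly when its interface is connected.
\item[(ii)] If $e_*$ is stable, all solutions with initial values close to $e_*$ are global and tend to stable equilibria.
\item[(iii)] If $e_*$ is unstable, all solutions which remain sufficiently close to $e_*$ are global and tend to unstable equilibria.
\end{itemize}
\end{thm}

\begin{rem}
The convergence result \cite[Theorem~6.2]{PSSW} for solutions without singularities combines Theorem~\ref{nonlinear} with compactness of orbits and the growth of entropy. We have nothing to add to that step.
\end{rem}

\end{document}
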